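\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\bar}{\overline}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A last-exit approach to scale functions and quasi-stationary distributions of standard processes with no negative jumps}
\end{center}
\begin{center}
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Noba and Yamato showed that the scale functions of a standard process with no negative jumps solve a Volterra equation and are therefore entire in the discount parameter. From this they determined all quasi-stationary distributions of the process killed at its lower boundary. We give a short proof of both theorems, based on the last-exit decomposition. The Volterra equation is the expectation of an elementary pathwise identity. The classification follows from an exact formula for the total mass of the candidate distributions. The proof uses no analytic continuation of identities and does not need the upper boundary to be inaccessible.
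\end{abstract}

\section{Introduction}

When a Markov process on the line jumps in one direction only, its exit probabilities and potential densities are governed by a single family of functions, the scale functions. The classical examples are diffusions and spectrally one-sided L\'evy processes (see \cite{KKR} for the latter). Noba \cite{Noba} used excursion measures to define scale functions $W^{(q)}(x,y)$, $q\ge 0$, for standard processes. Noba and Yamato \cite{NY} then proved two theorems about them, one on the dependence on $q$ and one on quasi-stationary distributions (QSDs).

The aim of this paper is to prove both theorems by a simpler argument. We start from the definition of $W^{(q)}$ and use three standard facts on local times and excursions, stated in Section \ref{sec:excursions}. No result of \cite{Noba} or \cite{NY} is assumed.

\subsection{Analytic properties of the scale functions}

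The first theorem says that $W^{(q)}$ is the unique solution of
\begin{equation}\label{eq:introVolterra}
W^{(q)}=W+q\,W^{(q)}\otimes W,\qquad W:=W^{(0)},
\end{equation}
where $\otimes$ is the Volterra product \eqref{eq:product}. This yields a power series in $q$ that converges on $\bC$, and the resolvent identity
\begin{equation}\label{eq:resolvent}
W^{(q)}-W^{(r)}=(q-r)\,W^{(q)}\otimes W^{(r)}\qquad(q,r\in\bC).
\end{equation}
For L\'evy processes the series appears in \cite{Bertoin97} and the identity in \cite{LRZ}. For downward skip-free chains both are in \cite{YamatoChain}. The proof in \cite{NY} computes a resolvent of the process killed outside an interval in two ways. This gives \eqref{eq:resolvent} for $q,r\ge0$ up to an unknown constant, which is then found by estimating ratios of excursion measures on shrinking intervals.

We argue directly. Start the process at $y>x$, and let $\gamma$ be its last visit to $y$ before the hitting time $\tau_x$. Then \eqref{eq:introVolterra} is the expectation of
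\begin{equation}\label{eq:pathwise}
\e^{-q\gamma}-\e^{-q\tau_x}=q\int_\gamma^{\tau_x}\e^{-qt}\,dt .
\end{equation}
The computation is also valid for negative $q$, as long as the exponential moment is finite. So the positivity of $W^{(q)}$ for such $q$, to which \cite{NY} devotes a section, needs no separate proof.

\subsection{Quasi-stationary distributions}

The second theorem concerns the process killed at its lower endpoint $0$. The candidates for QSDs are the measures
\[
\nu_\lambda(du)=\lambda W^{(-\lambda)}(0,u)\,m(du)\qquad(0<\lambda\le\lambda_0),
\]
where $m$ is the reference measure and $\lambda_0$ is the decay parameter. If the upper boundary is entrance, only $\nu_{\lambda_0}$ is a QSD. Otherwise all of them are. This extends the known picture for birth-and-death processes \cite{vanDoorn}, diffusions \cite{CMS} and skip-free chains \cite{YamatoChain}.

The proof in \cite{NY} studies the limit of $W^{(-\lambda)}(x,y)/W^{(q)}(x,y)$ at the upper boundary and continues it analytically in both parameters. It then identifies $-\lambda_0$ as a pole of a ratio of second scale functions $Z^{(q)}$. Several steps are referred to \cite{YamatoChain}. We know of no other proof in this generality; the later paper \cite{YamatoEntrance} quotes the theorem from \cite{NY}.

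We replace this analysis by the formula
\begin{equation}\label{eq:introMass}
\text{total mass of }\nu_\lambda=1-\frac{1}{\sup_{y>0}\bE_y[\e^{\lambda\tau_0}]}\qquad(0<\lambda\le\lambda_0).
\end{equation}
It comes from \eqref{eq:pathwise} with $x=0$ and with $\gamma$ replaced by $0$. Since $\nu_\lambda$ is a QSD exactly when its mass is one, it only remains to decide when the supremum is infinite.

Several ingredients have predecessors. The last-exit decomposition is classical \cite{Maisonneuve}, and Lemma \ref{lem:lastExit} is a variant of \cite[Lemma 3.5]{Noba}. Proposition \ref{prop:series} is the usual Picard iteration, as in \cite[Proposition 3.3]{NY}. The derivation of a Volterra equation for the density of a QSD follows \cite[Lemma 5.8]{NY}. Lemma \ref{lem:moments} is an argument of Khas'minskii type; compare \cite[Proposition 2.4]{FLZ}.

The closest point of view is that of Ben-Ari and Jiang \cite{BJ}, who treat countable chains. They represent QSDs as reciprocals of exponential moments of excursions, or through limits of normalized Green functions. Both descriptions have counterparts in \eqref{eq:negative} and \eqref{eq:density} below. They also note that, in the skip-free entrance case, such limits fail to be QSDs below the critical parameter. The link between slow return from infinity and the existence of QSDs goes back to \cite{FKMP}. Our contribution is the derivation of the two theorems from \eqref{eq:pathwise} and \eqref{eq:introMass}.

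\subsection{Outline}

Section \ref{sec:prelim} fixes the setting and proves the last-exit formula. Sections \ref{sec:analytic} and \ref{sec:QSD} each begin with one of the two theorems and then prove it. Appendix \ref{app} contains the proof of a routine regularity statement. Numbered references to \cite{NY} are to the version of August 2023.

\section{Preliminaries}\label{sec:prelim}

Let $X$ be a standard process \cite{BG} on an interval $I\subset\bR$, possibly with finite lifetime, whose paths have no negative jumps. Put $\ell_1:=\inf I$ and $I_{>x}:=I\cap(x,\infty)$, and define $I_{<x}$ and $I_{\le x}$ likewise. We write
\[
\tau_A:=\inf\{t>0\mid X_t\in A\},\qquad \tau_x:=\tau_{\{x\}},\qquad \tau_x^-:=\tau_{I_{\le x}}.
\]
The standing assumptions are those of \cite{NY}:
\begin{enumerate}
\item[(A1)] $\bE_x[\e^{-\tau_y}]$ is jointly Borel in $(x,y)$.
\item[(A2)] $\bP_y[\tau_x<\infty]>0$ whenever $x<y$.
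\item[(A3)] $X$ has a Radon reference measure $m$: the $m$-null sets are exactly the sets of zero potential.
\end{enumerate}
We often use that a path going down from $y$ to $x$ visits every point in between.

\subsection{Local times and excursion measures}\label{sec:excursions}

The scale functions are defined in terms of jointly measurable local times $L^u$, $u\in I$, normalized by $m$ (see \cite[Theorem 18.4]{GH}), and of the associated excursion measures $n_u$. If $u$ is regular for itself, $L^u$ is continuous and $n_u$ is It\^o's measure. If not, $dL^u$ puts a constant mass $c^u\in(0,\infty)$ at each time $t\ge0$ with $X_t=u$, and $c^un_u$ is the $\bP_u$-law of $X$ stopped at $\tau_u$. We use the following facts.
\begin{enumerate}
\item[(F1)] \emph{Occupation formula.} For measurable $f\ge0$, almost surely,
\[
\int_0^tf(X_s)\,ds=\int_If(u)L^u_t\,m(du)\qquad(t\ge0).
\]
\item[(F2)] \emph{Compensation formula.} For predictable $H\ge0$ and measurable $F\ge0$,
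\[
\bE_y\Big[\sum_sH_sF(\epsilon_s)\Big]=\bE_y\Big[\int_{[0,\infty)}H_s\,dL^u_s\Big]\,n_u[F].
\]
The sum runs over the starting times $s$ of the excursions $\epsilon_s$ from $u$, including a last one that never returns.
\item[(F3)] \emph{Markov property of $n_u$.} After a strictly positive stopping time, the excursion evolves as $X$ stopped at $u$.
\end{enumerate}
For regular $u$, see \cite[Chapter IV]{BertoinBook} and \cite{Maisonneuve} for (F2) and (F3). For irregular $u$ they are the strong Markov property of $X$, applied in (F2) at the successive visits to $u$.

\subsection{Scale functions and the last-exit formula}

For $q\ge0$ the \emph{$q$-scale function} is
\begin{equation}\label{eq:defW}
W^{(q)}(x,y):=\frac{1}{n_y[\e^{-q\tau_x^-},\ \tau_x^-<\infty]}\qquad(x\le y),
\end{equation}
with $1/\infty=0$, and $W^{(q)}(x,y):=0$ for $x>y$. We write $W:=W^{(0)}$. If $\ell_1\in I$, we set $W^{(q)}(\ell_1,\ell_1):=0$. This value is never used, but some convention is needed, because \eqref{eq:defW} can make it depend on $q$ when $\ell_1$ is a holding point.

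For $x\in I$, $y,u\in I_{>x}$ and \emph{every real} $q$, define the following elements of $[0,\infty]$:
\begin{gather*}
g^{(q)}(x,y):=\bE_y[\e^{-q\tau_x},\ \tau_x<\infty],\qquad
N^{(q)}(x,u):=n_u[\e^{-q\tau_x},\ \tau_x<\infty],\\
U_x^{(q)}(y,u):=\bE_y\Big[\int_{[0,\tau_x)}\e^{-qt}\,dL^u_t\Big].
\end{gather*}
Then $g^{(q)}(x,y)>0$ by (A2), and $W^{(q)}(x,u)=1/N^{(q)}(x,u)$ for $q\ge0$. By (F1), for measurable $f\ge0$,
\begin{equation}\label{eq:occupation}
\bE_y\Big[\int_0^{\tau_x}\e^{-qt}f(X_t)\,dt\Big]=\int_{I_{>x}}f(u)\,U_x^{(q)}(y,u)\,m(du).
\end{equation}
Let $A_u$ be the event that $\tau_x<\infty$ and $X$ visits $u$ during $[0,\tau_x)$. On $A_u$ put $\gamma_u:=\sup\{t<\tau_x\mid X_t=u\}$.

\begin{Lem}\label{lem:lastExit}
For $y,u\in I_{>x}$ and $q,r\in\bR$,
\begin{equation}\label{eq:lastExit}
\bE_y\big[\e^{-q\gamma_u-r(\tau_x-\gamma_u)},\ A_u\big]=U_x^{(q)}(y,u)\,N^{(r)}(x,u).
\end{equation}
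\end{Lem}

\begin{proof}
Apply (F2) with $H_s=\e^{-qs}1\{s\le\tau_x\}$ and $F=\e^{-r\tau_x}1\{\tau_x<\infty\}$. Only the excursion straddling $\tau_x$ contributes to the sum. It exists exactly on $A_u$, and it starts at $\gamma_u$. The measure $dL^u$ does not charge $\tau_x$, since $X_{\tau_x}=x\ne u$.
\end{proof}

If $u\le y$, then $A_u=\{\tau_x<\infty\}$ under $\bP_y$. Taking $r=q$ gives
\begin{equation}\label{eq:factor}
g^{(q)}(x,y)=U_x^{(q)}(y,u)\,N^{(q)}(x,u)\qquad(x<u\le y).
\end{equation}
When the left side is finite, both factors lie in $(0,\infty)$, and $N^{(q)}(x,\cdot)$ is measurable on $(x,y]$. In particular $W^{(q)}(x,y)\in(0,\infty)$ for $q\ge0$ and $x<y$.

\begin{Prop}\label{prop:basic}
For $x<u<y$ in $I$,
\begin{gather}
W(u,y)=W(x,y)\,\bP_u[\tau_x<\tau_y]\le W(x,y),\label{eq:exit}\\
\bar W(x,y):=\int_{(x,y)}W(x,v)\,m(dv)<\infty.\label{eq:finite}
\end{gather}
\end{Prop}

\begin{proof}
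By (F3) at $\tau_u$ we have $N^{(0)}(x,y)=N^{(0)}(u,y)\,\bP_u[\tau_x<\tau_y]$, which is \eqref{eq:exit}. Since $W\le W^{(1)}$, formulas \eqref{eq:factor} and \eqref{eq:occupation} give
\[
g^{(1)}(x,y)\,\bar W(x,y)\le\int_{(x,y)}U_x^{(1)}(y,v)\,m(dv)\le1.\qedhere
\]
\end{proof}

The next statement is proved in Appendix \ref{app}. Compare \cite[Remark 3.2]{Noba}.

\begin{Prop}\label{prop:regular}
The function $W$ is jointly measurable on $\{x<y\}$. For every $x\in I_{>\ell_1}$, we have $\tau_v\downarrow0$ $\bP_x$-a.s.\ as $v\uparrow x$, and $W^{(q)}(x,x)=W(x,x)<\infty$ for all $q\ge0$.
\end{Prop}

\section{The Volterra equation and analyticity of the scale functions}\label{sec:analytic}

For kernels $a,b$ on $I^2$ put
\begin{equation}\label{eq:product}
a\otimes b(x,y):=\int_{(x,y)}a(x,u)\,b(u,y)\,m(du),
\end{equation}
which is zero for $x\ge y$. Let $W^{\otimes n}$ be the $n$-fold product of $W$. The following theorem contains \cite[Theorem 3.5 and Proposition 3.8]{NY} and the uniqueness assertion of \cite[Proposition 3.3]{NY}.

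\begin{Thm}\label{thm:analytic}
For $x,y\in I$ and $q\ge0$,
\begin{equation}\label{eq:series}
W^{(q)}(x,y)=\sum_{n\ge0}q^nW^{\otimes(n+1)}(x,y).
\end{equation}
The series converges for all $q\in\bC$. The entire extension it defines, still denoted by $W^{(q)}$, has the following properties.
\begin{enumerate}
\item The resolvent identity \eqref{eq:resolvent} holds.
\item For $q\in\bC$ and $x<z$, the function $f=W^{(q)}(x,\cdot)$ is the only measurable function on $(x,z]$ such that
\begin{equation}\label{eq:Volterra}
f(y)=W(x,y)+q\int_{(x,y)}f(u)\,W(u,y)\,m(du)\qquad(y\in(x,z]),
\end{equation}
with absolutely convergent integrals.
\item If $q\in\bR$, $x<y$ and $g^{(q)}(x,y)<\infty$, then
\begin{equation}\label{eq:negative}
W^{(q)}(x,y)=1/N^{(q)}(x,y)\in(0,\infty).
\end{equation}
\end{enumerate}
\end{Thm}

Until the theorem is proved, write $M^{(q)}$ for the series in \eqref{eq:series}.

\begin{Prop}\label{prop:series}
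The series $M^{(q)}$ converges absolutely for every $q\in\bC$ and has properties {\rm(i)} and {\rm(ii)}.
\end{Prop}

\begin{proof}
Let $x<y$, the other cases being trivial. The number $W^{\otimes(n+1)}(x,y)$ is the integral of $W(x,u_1)W(u_1,u_2)\cdots W(u_n,y)$ over $x<u_1<\dots<u_n<y$. By \eqref{eq:exit}, replacing every first argument by $x$ can only increase the integrand. The new integrand is symmetric in $u_1,\dots,u_n$, so
\begin{equation}\label{eq:factorial}
W^{\otimes(n+1)}(x,y)\le W(x,y)\,\frac{\bar W(x,y)^n}{n!}.
\end{equation}
By \eqref{eq:finite}, this proves convergence and justifies the rearrangement
\begin{align*}
(q-r)\,M^{(q)}\otimes M^{(r)}&=(q-r)\sum_{j,k\ge0}q^jr^kW^{\otimes(j+k+2)}\\
&=\sum_{n\ge1}(q^n-r^n)W^{\otimes(n+1)}=M^{(q)}-M^{(r)}.
\end{align*}
This is (i), and the case $r=0$ is \eqref{eq:Volterra}.

Let $D$ be the difference of two solutions of \eqref{eq:Volterra}. Iterate the homogeneous equation, and use \eqref{eq:factorial} with $\bar W(u,y)\le\bar W(x,y)$. We get
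\begin{align*}
|D(y)|&\le|q|^{n+1}\int_{(x,y)}|D(u)|\,W^{\otimes(n+1)}(u,y)\,m(du)\\
&\le\frac{|q|^{n+1}\bar W(x,y)^n}{n!}\int_{(x,y)}|D(u)|\,W(u,y)\,m(du)\xrightarrow[n\to\infty]{}0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
For $x\ge y$, \eqref{eq:series} follows from the definitions and Proposition \ref{prop:regular}. For $q=0$ it is trivial. So let $x<z$, and let $q\ne0$ be real with $g^{(q)}(x,z)<\infty$, as is automatic for $q>0$. By Proposition \ref{prop:series}, it suffices to show that $f:=1/N^{(q)}(x,\cdot)$ solves \eqref{eq:Volterra}.

Fix $y\in(x,z]$ and put $g:=g^{(q)}(x,y)$. This number is finite, because $g^{(q)}(x,z)=g^{(q)}(y,z)\,g$ for $y<z$ by the strong Markov property. By \eqref{eq:factor},
\[
U_x^{(q)}(y,u)=g\,f(u)\qquad(x<u\le y).
\]
We compute the $\bP_y$-expectation on $\{\tau_x<\infty\}$ of each term of \eqref{eq:pathwise}, with $\gamma:=\gamma_y$. The term $\e^{-q\tau_x}$ gives $g$. Lemma \ref{lem:lastExit} with $u=y$ and $r=0$ gives
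\[
\bE_y[\e^{-q\gamma},\ \tau_x<\infty]=\frac{g}{W(x,y)}\,f(y).
\]
A time $t\ne\gamma$ satisfies $\gamma<t<\tau_x<\infty$ exactly when $t<\tau_x$, $X_t\in(x,y)$, and the path after $t$ hits $x$ before $y$. Hence the Markov property at $t$, \eqref{eq:occupation} and \eqref{eq:exit} give
\begin{align*}
\bE_y\Big[\int_\gamma^{\tau_x}\e^{-qt}\,dt,\ \tau_x<\infty\Big]
&=\int_{(x,y)}U_x^{(q)}(y,u)\,\bP_u[\tau_x<\tau_y]\,m(du)\\
&=\frac{g}{W(x,y)}\int_{(x,y)}f(u)\,W(u,y)\,m(du).
\end{align*}
The first two expectations are finite, so the third is finite by \eqref{eq:pathwise}. Multiplying the expectation of \eqref{eq:pathwise} by $W(x,y)/g$ yields \eqref{eq:Volterra}.
\end{proof}

\section{Classification of quasi-stationary distributions}\label{sec:QSD}

Now let $I=[0,\ell)$ or $I=[0,\ell]$. As in \cite[Section 5]{NY}, assume certain absorption and irreducibility:
\begin{align}
\bP_y[\tau_0<\infty]&=1\qquad(y\in I_{>0}),\label{eq:absorption}\\
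\bP_y[\tau_z<\tau_0]&>0\qquad(0<y<z<\ell).\label{eq:irreducible}
\end{align}
We do not need the further assumption made there that $\ell$ is inaccessible. A \emph{QSD} is a probability measure $\nu$ on $I$ with $\bP_\nu[X_t\in\cdot\mid\tau_0>t]=\nu$ for all $t\ge0$. Taking $t>0$ shows that $\nu\{0\}=0$, so all measures below live on $I_{>0}$. Put
\begin{gather*}
\varphi_\lambda(y):=\bE_y[\e^{\lambda\tau_0}],\qquad K(\lambda):=\sup_{y\in I_{>0}}\varphi_\lambda(y),\\
\lambda_0:=\sup\{\lambda\ge0\mid\varphi_\lambda(y)<\infty\text{ for every }y\in I_{>0}\},\\
\alpha(du):=W(0,u)\,m(du),\qquad\nu_\lambda(du):=\lambda W^{(-\lambda)}(0,u)\,m(du).
\end{gather*}

\begin{Def}
The boundary $\ell$ is \emph{entrance} if $\alpha((0,\ell))<\infty$, and \emph{non-entrance} otherwise.
\end{Def}

If $\ell\in I$, then $\ell$ is entrance by \eqref{eq:finite}, and $\alpha\{\ell\}<\infty$. So in all cases the entrance condition means $\alpha(I_{>0})<\infty$.

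\begin{Thm}[{\cite[Theorem 5.3]{NY}}]\label{thm:QSD}
The decay parameter $\lambda_0$ is finite, and the set $\cQ$ of QSDs is as follows.
\begin{enumerate}
\item If $\ell$ is entrance, then $\lambda_0>0$ and $\cQ=\{\nu_{\lambda_0}\}$.
\item If $\ell$ is non-entrance, then $\cQ=\{\nu_\lambda\mid0<\lambda\le\lambda_0\}$. In particular, $\cQ$ is empty when $\lambda_0=0$.
\end{enumerate}
\end{Thm}

We first record the potential density. Let $\lambda=0$ or $0<\lambda<\lambda_0$. Lemma \ref{lem:lastExit} with $x=0$ and $q=r=-\lambda$, together with \eqref{eq:negative}, gives
\begin{equation}\label{eq:density}
U_0^{(-\lambda)}(y,u)=W^{(-\lambda)}(0,u)\,\bE_y[\e^{\lambda\tau_0},\ A_u]\qquad(y,u\in I_{>0}).
\end{equation}
Here $\bP_y[A_u]=1$ for $u\le y$, while $\bP_y[A_u]=1-W(y,u)/W(0,u)$ for $u>y$ by \eqref{eq:exit}. Let $P_t(y,du):=\bP_y[X_t\in du,\ \tau_0>t]$ and $G:=\int_0^\infty P_t\,dt$. The case $\lambda=0$ and \eqref{eq:occupation} give
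\begin{equation}\label{eq:Green}
G(y,du)=\big(W(0,u)-1\{y<u\}\,W(y,u)\big)\,m(du).
\end{equation}
Taking total masses, we find
\begin{equation}\label{eq:mean}
\alpha((0,y])\le\bE_y[\tau_0]\le\alpha(I_{>0}).
\end{equation}

The first lemma reduces the theorem to the question of which $\nu_\lambda$ are probability measures.

\begin{Lem}\label{lem:candidates}
A probability measure $\nu$ on $I_{>0}$ is a QSD if and only if $\nu=\nu_\lambda$ for some $\lambda>0$. In that case $\bP_\nu[\tau_0>t]=\e^{-\lambda t}$.
\end{Lem}

\begin{proof}
If $\nu$ is a QSD, then $\nu P_t=c(t)\nu$ with $c(t)=\bP_\nu[\tau_0>t]$. The function $c$ is positive, multiplicative and decreases to $0$. So being a QSD means that $\nu P_t=\e^{-\lambda t}\nu$ for all $t$ and some $\lambda>0$.

This is equivalent to $\nu=\lambda\nu G$. One direction follows by integrating in $t$. Conversely, $\nu=\lambda\nu G$ gives $\nu P_t(B)=\lambda\int_t^\infty\nu P_s(B)\,ds$ for every Borel set $B$, whence $\nu P_t(B)=\e^{-\lambda t}\nu(B)$.

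By \eqref{eq:Green}, $\nu G$ has the $m$-density
\[
f(u):=W(0,u)-\int_{(0,u)}W(y,u)\,\nu(dy)\in[0,W(0,u)].
\]
If $\nu=\lambda\nu G$, then $\nu(dy)=\lambda f(y)\,m(dy)$, so $f$ solves \eqref{eq:Volterra} with $x=0$ and $q=-\lambda$. By uniqueness, $f=W^{(-\lambda)}(0,\cdot)$, that is, $\nu=\nu_\lambda$. Conversely, if $\nu=\nu_\lambda$, then \eqref{eq:Volterra} says that $f=W^{(-\lambda)}(0,\cdot)$, that is, $\nu=\lambda\nu G$.
\end{proof}

The second lemma collects what we need about exponential moments.

\begin{Lem}\label{lem:moments}
We have $\lambda_0<\infty$. Let $\lambda\ge0$, and suppose that $\varphi_\lambda$ is finite at some point of $I_{>0}$. Then $\lambda\le\lambda_0$. If moreover $\ell$ is entrance, then $K(\mu)<\infty$ for some $\mu>\lambda$.
\end{Lem}

\begin{proof}
Let $0<y<z$. Under $\bP_z$, the time $\tau_0$ is the sum of $\tau_y$ and an independent variable with the $\bP_y$-law of $\tau_0$. This and the strong Markov property at $\tau_z$ give
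\[
\varphi_\lambda(z)=\bE_z[\e^{\lambda\tau_y}]\,\varphi_\lambda(y),\qquad
\varphi_\lambda(y)\ge\bP_y[\tau_z<\tau_0]\,\varphi_\lambda(z).
\]
By \eqref{eq:irreducible}, $\varphi_\lambda$ is therefore finite on all of $(0,\ell)$, and
\[
\bE_z[\e^{\lambda\tau_y}]\le1/\bP_y[\tau_z<\tau_0]<\infty\qquad(0<y<z<\ell).
\]
The left side tends to infinity with $\lambda$, so $\lambda_0<\infty$. If $\ell\notin I$, we have also shown that $\lambda\le\lambda_0$. If $\ell\in I$, the boundary is entrance, and $\lambda\le\lambda_0$ will follow from the last assertion.

Let $\ell$ be entrance. Then $\varepsilon(y):=\sup_{z\in I_{>y}}\bP_z[\tau_y>1]$ tends to $0$ as $y\uparrow\ell$. Indeed, if $\ell\notin I$, then \eqref{eq:mean} gives $\bE_z[\tau_y]=\bE_z[\tau_0]-\bE_y[\tau_0]\le\alpha((y,\ell))$. If $\ell\in I$, then $\varepsilon(y)=\bP_\ell[\tau_y>1]$ and Proposition \ref{prop:regular} applies. Fix $y\in(0,\ell)$ with $\e^\lambda\varepsilon(y)<1$.

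Put $s(n):=\sup_{z\in I_{>0}}\bP_z[\tau_0>n]$. We claim that
\[
s(n+1)\le\varepsilon(y)\,s(n)+\bP_y[\tau_0>n].
\]
For a starting point $z>y$, use the Markov property at time $1$ on $\{\tau_y>1\}$, and at time $\tau_y$ on $\{\tau_y\le1\}$. For $z\le y$, the second term alone bounds $\bP_z[\tau_0>n+1]$. This proves the claim.

Since $\varphi_\lambda(y)<\infty$, we have $\e^{\lambda n}\bP_y[\tau_0>n]\to0$. The claim and $\e^\lambda\varepsilon(y)<1$ then give $\e^{\lambda n}s(n)\to0$. Choose $n\ge1$ and $\mu>\lambda$ with $\e^{\mu n}s(n)<1$. The Markov property gives $s(kn)\le s(n)^k$, so
\[
K(\mu)\le\sum_{k\ge0}\e^{\mu(k+1)n}s(n)^k<\infty.\qedhere
\]
\end{proof}

We now prove the mass formula \eqref{eq:introMass}.

\begin{Prop}\label{prop:mass}
For $0<\lambda\le\lambda_0$, the measure $\nu_\lambda$ is non-negative and
\[
\nu_\lambda(I_{>0})=1-1/K(\lambda).
\]
\end{Prop}

\begin{proof}
Let $\lambda<\lambda_0$. Then $\nu_\lambda\ge0$ by \eqref{eq:negative}. By \eqref{eq:occupation} and \eqref{eq:density},
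\[
\varphi_\lambda(y)-1=\lambda\,\bE_y\Big[\int_0^{\tau_0}\e^{\lambda t}\,dt\Big]
=\int_{I_{>0}}\bE_y[\e^{\lambda\tau_0},\ A_u]\,\nu_\lambda(du).
\]
The last integrand is at most $\varphi_\lambda(y)$, with equality for $u\le y$. Hence
\[
\nu_\lambda((0,y])\le1-\frac1{\varphi_\lambda(y)}\le\nu_\lambda(I_{>0}),
\]
and taking the supremum over $y\in I_{>0}$ proves the formula.

Now let $\lambda\uparrow\lambda_0$. By \eqref{eq:negative} and continuity in $\lambda$, the non-negative integrable functions $W^{(-\lambda)}(0,\cdot)$ decrease to $W^{(-\lambda_0)}(0,\cdot)$. Thus $\nu_{\lambda_0}\ge0$, and $\nu_\lambda(I_{>0})\to\nu_{\lambda_0}(I_{>0})$ by dominated convergence. Also $K(\lambda)\uparrow K(\lambda_0)$ by monotone convergence. So the formula holds at $\lambda_0$ too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:QSD}]
By Lemma \ref{lem:candidates}, the QSDs are those $\nu_\lambda$, $\lambda>0$, that are probability measures. For such a $\lambda$ and $0\le\mu<\lambda$, we have $\int\varphi_\mu\,d\nu_\lambda=\lambda/(\lambda-\mu)<\infty$. Lemma \ref{lem:moments} gives $\mu\le\lambda_0<\infty$, and so $\lambda\le\lambda_0$. By Proposition \ref{prop:mass},
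\[
\cQ=\{\nu_\lambda\mid0<\lambda\le\lambda_0,\ K(\lambda)=\infty\}.
\]

If $\ell$ is non-entrance, then $K(\lambda)\ge\lambda\sup_y\bE_y[\tau_0]=\infty$ for every $\lambda>0$, by \eqref{eq:mean}. This proves (ii).

If $\ell$ is entrance, apply the last assertion of Lemma \ref{lem:moments}. With $\lambda=0$ it gives $\lambda_0>0$. With $\lambda<\lambda_0$ it gives $K(\lambda)<\infty$. It also gives $K(\lambda_0)=\infty$, since otherwise $K(\mu)$ would be finite for some $\mu>\lambda_0$. This proves (i).
\end{proof}

\begin{Rem}
Part (i) includes an accessible endpoint $\ell\in I$ at which the process is not killed. In \cite{NY} that case is treated separately, in Appendix A. For example, take Brownian motion on $[0,1]$ reflected at $1$. Both sides of the mass formula then equal $1-\cos\sqrt{2\lambda}$, and $\lambda_0=\pi^2/8$.
\end{Rem}

\appendix
\section{The proof of Proposition \ref{prop:regular}}\label{app}

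Let $x\in I_{>\ell_1}$ and $T:=\tau_{I_{<x}}$. By (A2), $\bP_x[T<\infty]>0$. On $\{T<\infty\}$, right-continuity and the absence of negative jumps give $X_T=x$, and hence $T\circ\theta_T=0$. The strong Markov property yields
\[
\bP_x[T<\infty]=\bP_x[T<\infty]\,\bP_x[T=0].
\]
So $T=0$ $\bP_x$-a.s., and therefore $\tau_v\downarrow0$ as $v\uparrow x$.

For $y>x$ it follows that $\bP_x[\tau_v<\tau_y]\to1$ as $v\uparrow x$. By \eqref{eq:exit}, $W(\cdot,y)$ is thus left-continuous on $(\ell_1,y)$. Since $W$ is measurable in its second variable by \eqref{eq:factor}, it is jointly measurable on $\{x<y\}$.

It remains to consider the diagonal. If $x$ is irregular for itself, then $\tau_x^-=0$ $n_x$-a.e., so $W^{(q)}(x,x)=c^x$ for every $q\ge0$. If $x$ is regular, the path from $x$ visits both $x$ and $I_{<x}$ at arbitrarily small positive times. So infinitely many excursions with $\tau_x^-\le1$ occur within a finite amount of local time. Hence $n_x[\tau_x^-\le1]=\infty$, and $W^{(q)}(x,x)=0$ for every $q\ge0$. \qed

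\end{document}
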